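# Admissible rules and unification in the provability logic GLP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that admissibility of inference rules in Japaridze's polymodal provability logic GLP is decidable and coNEXP-complete, even for rules with parameters. We give an explicit basis of the admissible rules, describe all unifiers of an arbitrary formula, and compute its unification type. We also show that the exact formulas are the projective ones, and characterize them by an extension property of finite models. This answers all five problems in Beklemishev's paper *On the unification problem for GLP*.

## 1. Introduction

For $1\le N\le\omega$, the logic $\mathrm{GLP}_N$ has modalities $[k]$, $k<N$. Each satisfies the axioms and rules of the Gödel–Löb logic GL, and for $j<k$ there are axioms
$$[j]\varphi\to[k]\varphi,\qquad \langle j\rangle\varphi\to[k]\langle j\rangle\varphi .$$
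Thus $\mathrm{GLP}_1=\mathrm{GL}$ and $\mathrm{GLP}_\omega=\mathrm{GLP}$. We fix $N$ and write $\vdash$ for derivability in $\mathrm{GLP}_N$. Necessitation may be applied to hypotheses. Put $\boxdot_k\varphi=\varphi\wedge[k]\varphi$.

Atoms are either *variables* or *parameters*, and substitutions fix the parameters. A substitution $\sigma$ *unifies* $\varphi$ if $\vdash\sigma\varphi$. We write $\sigma\le\tau$ if $\sigma$ is provably equivalent to $\theta\tau$ for some substitution $\theta$. A set of unifiers is *complete* if every unifier is below one of its members. A *rule* $\Gamma/\Delta$ is a pair of finite sets of formulas. It is *admissible* if every substitution that unifies all of $\Gamma$ unifies some member of $\Delta$.

### Previous results

For GL, Rybakov [15] proved that admissibility is decidable, also with parameters. Ghilardi [6] characterized the projective formulas and constructed finite complete sets of unifiers. Jeřábek gave a basis of admissible rules [8]. He also proved that admissibility is coNEXP-complete [9] and that unifiability with parameters is NEXP-complete [11].

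These methods use the finite model property, whereas $\mathrm{GLP}_N$ is Kripke incomplete for $N\ge2$. The admissibility problem for GLP was posed in [5]. Lukashov [12] extended Ghilardi's theory to the Kripke complete subsystem $\mathrm J_2$.

Beklemishev [4] then showed that this theory cannot extend to $\mathrm{GLP}_2$, because $[1]p$ has no maximal unifiers. He described the unifiers of this formula, and deduced from [1, 13] that parameter-free unifiability is decidable. He left five problems:

1. Are exact formulas projective?
2. Can projectivity be characterized by operations on models?
3. Can one describe all unifiers of a given formula?
4. Is admissibility decidable?
5. Is there a reasonable axiomatization of the admissible multi-conclusion rules?

To my knowledge, all five have remained open even for two modalities. For comparison, the logic K also has nullary unification type [10], and a recent preprint [14] announces that its unification problem is undecidable.

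### New results

All four theorems hold for every $1\le N\le\omega$. Modal indices are written in unary.

**Theorem A.** *Admissibility in $\mathrm{GLP}_N$ is decidable and coNEXP-complete, with or without parameters. Unifiability with parameters is NEXP-complete. For $n\le N$, a rule in the language of $\mathrm{GLP}_n$ is admissible in $\mathrm{GLP}_N$ if and only if it is admissible in $\mathrm{GLP}_n$.*

To state the basis, let
$$\mathrm{Lin}_k(r,r')=[k]([k]r\to r')\vee[k](\boxdot_k r'\to r).$$
Consider the following rule schemes, in which $m\ge0$ and the letters $q,p_i,r,r'$ stand for arbitrary formulas:

$$\frac{\Lambda\wedge[0]q\wedge(q\to\rho)\ \to\ \bigvee_{i<m}[0]p_i}{\{\boxdot_0q\to p_i\ :\ i<m\}}\tag{L}$$

$$\frac{\lambda\wedge[k+1]\bot\wedge[k]q\ \to\ \bigvee_{i<m}[k]p_i}{\lambda\ \to\ \bigvee_{i<m}[k](\boxdot_kq\to p_i)}\qquad(1\le k<N).\tag{E$_k$}$$

Here $\Lambda,\rho,\lambda$ are finite, possibly empty, conjunctions:

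- $\Lambda$ of formulas $\boxdot_1\mathrm{Lin}_j(r,r')$ with $1\le j<N$;
- $\rho$ of formulas $[j]r\to r$ with $1\le j<N$;
- $\lambda$ of formulas $[j]r$ or $\neg[j]r$ with $j<k$.

The conjunct $[k+1]\bot$ is omitted if $k+1=N$. For $N=1$ these rules are Jeřábek's basis for GL.

**Theorem B.** *The rules $(\mathrm L)$ and $(\mathrm E_k)$ form a basis of the parameter-free admissible multi-conclusion rules of $\mathrm{GLP}_N$.*

**Theorem C.** *From a formula $\varphi$ one can effectively construct finitely many sequences $(\tau_{i,d})_{d\ge1}$ of substitutions such that $\sigma$ unifies $\varphi$ if and only if $\sigma\le\tau_{i,d}$ for some $i,d$.*

*Either $\varphi$ has a finite complete set of unifiers, or it has no complete set of maximal unifiers. It is decidable which case holds, and in the first case a minimal complete set is computable.*

A formula $\varphi$ is *projective* if it has a unifier $\sigma$ such that $\varphi\vdash\sigma p\leftrightarrow p$ for all its variables $p$. It is *exact* if there is $\sigma$ such that, for all $\psi$ in the atoms of $\varphi$, we have $\vdash\sigma\psi$ iff $\varphi\vdash\psi$. For a truth assignment $v$ to the variables of $\varphi$, obtain $\varphi^v$ by replacing each occurrence of a variable outside all modalities by its value.

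**Theorem D.** *The following are equivalent, and hence decidable.*

1. *$\varphi$ is exact.*
2. *$\varphi$ is projective.*
3. *$\vdash[0]\varphi\to\bigvee_v\varphi^v$.*
4. *Let $W$ be any finite $\mathrm{Sub}(\varphi)$-Löbian model (see §2) in which $\varphi$ holds everywhere except possibly at one point $r$ without predecessors. Then the values of the variables at $r$ can be chosen to make $\varphi$ true at $r$.*

The proofs use the idea, familiar from [6, 8, 15], of extending a model by a new root. In GLP, a new root can have $[k]$-successors only inside a cluster of the relation for $[k-1]$. We identify finitely many patterns that a unifier cannot realize in such a cluster. By compactness, the unifier bounds the number of repetitions of each pattern along a chain. For each bound, the fixed point theorem gives a unifier more general than all those that obey the bound.

## 2. Preliminaries

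We use three known facts about GLP. Replacing every $[k]\psi$ with $k\ge n$ by $\top$ turns theorems of GLP into theorems of $\mathrm{GLP}_n$, so the facts apply to the fragments as well.

**Fact 1** (Ignatiev [7]). *If $q$ occurs in $A$ only under modalities, there is a formula $H$ in the other atoms of $A$ with $\vdash H\leftrightarrow A[H/q]$.*

Consequently, a finite system $q_i\leftrightarrow A_i$ has a solution whenever the unknowns occur in the $A_i$ only under modalities. Solve the first equation and replace its solution $H$ by $A_1[H/q_1]$. The other unknowns occur in this formula only under modalities, so we can substitute it and continue. Solutions can be found effectively by proof search.

A *finite J-frame* is a finite set with transitive irreflexive relations $J_k$ such that, for $j<k$:

- $xJ_ky$ implies $J_j(x)=J_j(y)$;
- $xJ_jyJ_kz$ implies $xJ_jz$.

**Fact 2** (Beklemishev [2, Theorem 4], with the soundness of J). *Suppose that $\mathrm{GLP}\vdash\theta$. Take a model on a finite J-frame in which $[j]\psi\to[k]\psi$ holds everywhere, for all $[j]\psi\in\mathrm{Sub}(\theta)$ and $k>j$. Then $\theta$ holds everywhere in it.*

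**Fact 3** (Aguilera and Pakhomov [1], the theorem that GLP.3 is the logic of closed substitutions). *If $A,B$ contain no atoms, then $\vdash\mathrm{Lin}_k(A,B)$.*

Fact 3 is used only to show that (L) is admissible.

### Models

A *frame* is a set with relations $R_k$ such that:

- (F1) each $R_k$ is transitive;
- (F2) $R_k\subseteq R_j$ for $j<k$;
- (F3) $xR_ky$ implies $R_j(x)=R_j(y)$ for $j<k$.

A *model* is a frame with a valuation. Models satisfy all axioms of $\mathrm{GLP}_N$ except possibly Löb's axiom.

A model is *$\Sigma$-Löbian* if, whenever $[k]\psi\in\Sigma$ fails at $x$, some $y\in R_k(x)$ satisfies $\neg\psi\wedge[k]\psi$. We call $y$ a *witness*. A *GLP-model* is a model that is Löbian for the set of all formulas. All theorems hold throughout a GLP-model.

The canonical model $\mathfrak M$ of $\mathrm{GLP}_N$ is a GLP-model. It is compact in the Stone topology, and each $R_k(x)$ is closed.

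For a model $M$, let $M^\sigma$ be the model on the same frame in which $p$ holds where $\sigma p$ holds in $M$. If $M$ is a GLP-model, so is $M^\sigma$.

Write $x\sim_ky$ if $R_j(x)=R_j(y)$ for all $j<k$. Call $x$ *$k$-reflexive* if $xR_jx$ for all $j<k$. Both conditions are vacuous for $k=0$. An *$R_j$-clique* is a nonempty set $C$ with $C\times C\subseteq R_j$. The frame conditions give the following.

- $R_k(x)$ consists of $k$-reflexive points of the $\sim_k$-class of $x$.
- For $k\ge1$, the $R_{k-1}$-cliques are exactly the nonempty sets of $k$-reflexive points lying in a single $\sim_k$-class.

**Lemma 1 (extension).** *Let $k<N$, let $H$ be a $\sim_k$-class of $\mathfrak M$, and let $Y\subseteq H$ be a possibly empty set of $k$-reflexive points. There is $z\in H$, with any prescribed values of the atoms, such that $[j]\bot\in z$ for $j>k$ and, for all $\psi$,*
$$[k]\psi\in z\iff \boxdot_k\psi\in y\text{ for every }y\in Y.$$
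*In particular, $Y\subseteq R_k(z)$.*

*Proof.* Choose $x\in H$. Add to $\mathfrak M$ a point $*$ without predecessors, with the prescribed values, and put
$$R_j(*)=R_j(x)\ \ (j<k),\qquad R_k(*)=Y\cup\bigcup_{y\in Y}R_k(y),\qquad R_j(*)=\varnothing\ \ (j>k).$$
Each $R_j(*)$ is closed under $R_j$, and $R_k(*)$ consists of $k$-reflexive points of $H$. Hence (F1)–(F3) hold.

If $[j]\psi$ fails at $*$, then $\psi$ fails at an old point $u\in R_j(*)$. Either $u$ or one of its $R_j$-successors is a witness. So the enlarged model is a GLP-model. The theory of $*$ is therefore a point of $\mathfrak M$, and it is the required $z$. ∎

### Types

Fix a finite subformula-closed set $\Sigma$, and a finite $n$ with $1\le n\le N$ that exceeds all modal indices in $\Sigma$.

A *type* is the set $t\subseteq\Sigma$ of formulas made true by some truth assignment to the atoms and boxed formulas of $\Sigma$. Let $\hat t$ be the conjunction of the members of $t$ and the negations of the other members of $\Sigma$. For a set $T$ of types, put $\hat T=\bigvee_{t\in T}\hat t$. The type of a point $x$ is $\operatorname{tp}(x)$, and its type in $M^\sigma$ is $\operatorname{tp}^\sigma(x)$.

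For $k<n$, a type $t$ and a set $X$ of types, put
$$\Sigma_k=\{\psi:[k]\psi\in\Sigma\},\qquad t_k=\{\psi:[k]\psi\in t\},$$
$$B_k(X)=\{\psi\in\Sigma_k:\ \psi,[k]\psi\in t\text{ for all }t\in X\}.$$
In particular, $B_k(\varnothing)=\Sigma_k$.

For $k\le n$, a *$k$-prefix* is a tuple $(b_0,\dots,b_{k-1})$ with $b_j\subseteq\Sigma_j$. The $k$-prefix of $t$ is $t|k=(t_0,\dots,t_{k-1})$. Call $t$ *$k$-sound* if $t_j\subseteq t$ for all $j<k$.

In any model, the types of the points of $R_k(x)$ are $k$-sound and have $k$-prefix $\operatorname{tp}(x)|k$. Moreover,
$$\operatorname{tp}(x)_k=B_k(\operatorname{tp}R_k(x)).\tag{1}$$

A *homomorphism* of models is a map that preserves types and the relations $R_k$, $k<n$. In finite models we take $R_k$ to be empty for $k\ge n$.

## 3. Finite models

A *monotone tree* is a finite rooted tree whose edges have labels less than $n$, nondecreasing along each branch. For a node $a$, define:

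- $r_k(a)$, the node reached by moving from $a$ towards the root as long as the labels exceed $k$;
- $D_k(a)$, the set of proper descendants of $a$ reached by paths with all labels at least $k$;
- $V_k(a)=D_k(r_k(a))$;
- $J_k(a)$, the set of nodes of $V_k(a)$ whose path from $r_k(a)$ begins with the label $k$.

**Lemma 2.** *The relations $V_k$ form a frame, and the relations $J_k$ form a J-frame. For $k\ge1$, every $V_{k-1}$-clique is contained in some $D_k(a)$.*

*Proof.* If $a'\in V_k(a)$, then
$$r_j(a')=r_j(a)\ \text{ for }j<k,\qquad r_k(a')\in\{r_k(a)\}\cup D_k(r_k(a)).\tag{2}$$
The second statement holds because the edge entering $r_k(a)$, if there is one, has label at most $k$. These give (F3) and (F1), and (F2) is immediate. The first statement also shows that $aJ_ka'$ implies $J_j(a)=J_j(a')$ for $j<k$.

The set $J_k(a)$ is the union of the full subtrees attached to $r_k(a)$ by edges labelled $k$. None of them contains $a$, and each is closed under $V_j$ for $j\ge k$. This gives the other J-frame conditions.

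By (2), all members of a $V_{k-1}$-clique have the same value $a$ of $r_{k-1}$. They differ from $a$, since they are $V_{k-1}$-reflexive. So they lie in $D_k(a)$. ∎

**Lemma 3 (selection).** *Let $M$ be $\Sigma$-Löbian, $x\in M$, and $s=|\Sigma|$. There are a $\Sigma$-Löbian model $W$ with at most $(s+1)^s$ points and a homomorphism $h:W\to M$ such that:*

- *$x$ is the image of a point without predecessors, and all other points map into $R_0(x)$;*
- *for $1\le k<n$, every $R_{k-1}$-clique of $W$ maps into $R_k(z)$ for some $z\in M$.*

*Proof.* Build a monotone tree whose root is mapped to $x$. Consider a node $a$ with incoming label $l$, taking $l=0$ at the root. For each $[k]\psi\in\Sigma$ that has $k\ge l$ and fails at $h(a)$, add a child along an edge labelled $k$, and map it to a witness.

The formula $[k]\psi$ holds at the images of that child and of all its descendants. It is therefore used at most once on a branch. So depth and branching are at most $s$.

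Give the tree the relations $V_k$ and pull back the valuation. We have
$$R_k(h(a))=R_k(h(r_k(a))),\qquad h(D_k(a))\subseteq R_k(h(a)).$$
Hence $h$ preserves the relations. If $[k]\psi\in\Sigma$ fails at $h(a)$, it fails at $h(r_k(a))$, so a child of $r_k(a)$ in $V_k(a)$ is mapped to a witness. Induction on formulas now shows that $h$ preserves types and that $W$ is $\Sigma$-Löbian. The assertion about cliques follows from Lemma 2. ∎

The next lemma is a relative of the blow-up construction of [2] and the Solovay-style labelling of [3].

**Lemma 4 (realization).** *For every finite $\Sigma$-Löbian model $W$ there are a GLP-model $M$ and a surjective homomorphism $M\to W$.*

*Proof.* Take fresh variables $s_w$, $w\in W$. Let $\xi$ say that exactly one $s_w$ holds and that, for each $w$,
$$s_w\to\widehat{\operatorname{tp}(w)}\wedge\bigwedge_{k<n}[k]\bigvee_{u\in R_k(w)}s_u.$$
It suffices to prove that each formula $\theta_w=s_w\wedge\boxdot_0\xi$ is consistent. We can then take the generated submodel $M=\{x\in\mathfrak M:\boxdot_0\xi\in x\}$ and map $x$ to the $w$ with $s_w\in x$.

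Write $u\prec u'$ if the tuple $(|\operatorname{tp}(u)_j|)_{j<n}$ is lexicographically greater than the corresponding tuple for $u'$. A witness $u$ for $[k]\psi\in\Sigma$ at $u'$ has the same $k$-prefix as $u'$ and a strictly larger $k$-th component. Hence $u\prec u'$.

Put $R_k^-(u')=\{u\in R_k(u'):u\prec u'\}$. These relations are transitive and decrease with $k$. Let $K$ be the monotone tree of all sequences
$$(w=w_0,k_1,w_1,\dots,k_l,w_l),\qquad k_1\le\dots\le k_l<n,\quad w_i\in R^-_{k_i}(w_{i-1}).$$
It is finite, because $\prec$ is a strict order. Let $g(a)$ be the last point of $a$. Then
$$g(J_k(a))=g(V_k(a))=R_k^-(g(r_k(a)))\subseteq R_k(g(r_k(a)))=R_k(g(a)).\tag{3}$$
Indeed, $g(V_k(a))\subseteq R_k^-(g(r_k(a)))$ by transitivity, and every point of the latter set is the image of a $k$-child of $r_k(a)$.

Give $K$ the relations $J_k$. Pull back the atoms of $\Sigma$, and make $s_u$ true exactly on $g^{-1}(u)$. By (3), $g(J_k(a))$ is a subset of $R_k(g(a))$ that contains a witness for every $[k]\psi\in\Sigma$ false at $g(a)$. So $g$ preserves types. It follows that $\xi$ holds throughout $K$ and that $\theta_w$ holds at the root.

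For each $[j]\psi\in\mathrm{Sub}(\theta_w)$, the truth of $\psi$ at $a$ depends only on $g(a)$. For $k>j$, (3) gives $g(J_k(a))\subseteq g(J_j(a))$. Therefore $[j]\psi\to[k]\psi$ holds throughout $K$. By Fact 2, $\neg\theta_w$ is not a theorem. ∎

## 4. The unifiers of a formula

Let $T(\sigma)$ be the set of types realized in $\mathfrak M^\sigma$. Thus $T(\sigma)\subseteq T$ if and only if $\sigma$ unifies $\hat T$.

### Good sets

A set $S$ of types *covers* an $n$-prefix $b$ if, for every assignment $e$ to the parameters in $\Sigma$, some $t\in S$ has prefix $b$ and parameter values $e$. Without parameters, this just says that $b$ occurs in $S$.

Let $b$ be a $k$-prefix and $S$ a set of types with $k$-prefix $b$. We define when $S$ is *$b$-good* by downward recursion on $k$.

- For $k=n$: $S$ covers $b$.
- For $k<n$: for every set $X\subseteq S$ of $k$-sound types, including $X=\varnothing$, some subset of $S$ is $(b,B_k(X))$-good.

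A set is *good* if it is good for the empty prefix.

**Lemma 5.** *$T(\sigma)$ is good for every substitution $\sigma$.*

*Proof.* Call a $\sim_k$-class $H$ of $\mathfrak M$ *saturated* if every $x\in H$ for which $\operatorname{tp}^\sigma(x)$ is $k$-sound is $k$-reflexive. The unique $\sim_0$-class is saturated. We show, by downward induction on $k\le n$, that $\operatorname{tp}^\sigma(H)$ is $b$-good whenever $H$ is saturated and $b$ is its common $k$-prefix.

For $k=n$, choose $x\in H$ and apply Lemma 1 at level $n-1$ to the set $R_{n-1}(x)$ in the $\sim_{n-1}$-class of $x$. This gives points of $H$ with arbitrary parameter values.

For $k<n$, let $X\subseteq\operatorname{tp}^\sigma(H)$ consist of $k$-sound types, and let $c=B_k(X)$. Let $Y$ be the set of *all* points of $H$ whose $\sigma$-type is $k$-sound and contains $\psi$ and $[k]\psi$ for each $\psi\in c$. Since $X\subseteq\operatorname{tp}^\sigma(Y)$, we have $B_k(\operatorname{tp}^\sigma Y)=c$.

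By saturation, Lemma 1 applies to $Y$. It gives $z\in H$ with $\operatorname{tp}^\sigma(z)_k=c$ and $Y\subseteq R_k(z)$. Let $H'\subseteq H$ be the $\sim_{k+1}$-class of $z$.

If $x\in H'$ has a $(k+1)$-sound $\sigma$-type, then
$$x\in Y\subseteq R_k(z)=R_k(x).$$
So $H'$ is saturated. By induction, $\operatorname{tp}^\sigma(H')$ is $(b,c)$-good. ∎

### Obstructions

Let $1\le k<n$, and let $X$ be a nonempty set of $k$-sound types with a common $k$-prefix $b$. Put
$$\beta_k(X)=(b,B_k(X),\Sigma_{k+1},\dots,\Sigma_{n-1}).$$
Such a pair $(k,X)$ is an *obstruction for $T$* if $X\subseteq T$ and $T$ does not cover $\beta_k(X)$.

A model is *$T$-safe* if all its types belong to $T$ and there is no obstruction $(k,X)$ for which $X$ is the set of types of an $R_{k-1}$-clique. A model with a homomorphism into a $T$-safe model is $T$-safe.

Define
$$P^0_{k,X}=\top,\qquad P^{d+1}_{k,X}=\bigwedge_{t\in X}\langle k-1\rangle(\hat t\wedge P^d_{k,X}),$$
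$$\chi_{T,d}=\hat T\wedge\bigwedge\{\neg P^d_{k,X}:(k,X)\text{ is an obstruction for }T\}.$$
By induction on $d$, the formula $P^{d+1}_{k,X}$ implies $P^d_{k,X}$, and $P^d_{k,X}$ holds throughout every $R_{k-1}$-clique whose set of types is $X$.

**Lemma 6.**

1. *If $T(\sigma)\subseteq T$, then $\mathfrak M^\sigma$ is $T$-safe, and $\vdash\sigma\chi_{T,d}$ for all sufficiently large $d$.*
2. *If $M$ has a homomorphism into a finite $T$-safe model $W$, then $\chi_{T,d}$ holds throughout $M$ for all $d\ge|W|$.*

*Proof.* (1) Let $X$ be the set of types of an $R_{k-1}$-clique of $\mathfrak M^\sigma$. Applying Lemma 1 to this clique, with all possible parameter values, shows that $T(\sigma)$ covers $\beta_k(X)$. This proves safety.

Fix an obstruction $(k,X)$, and write $R=R_{k-1}$. Suppose that every $\sigma P^d_{k,X}$ is consistent. By compactness, the closed set $F$ of points containing all these formulas is nonempty. Again by compactness, for each $x\in F$ the set $R(x)\cap F$ realizes every type of $X$ in $\mathfrak M^\sigma$.

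By compactness and Zorn's lemma, there is a minimal nonempty closed $C\subseteq F$ such that $R(x)\cap F\subseteq C$ for all $x\in C$. For $x\in C$, the set $R(x)\cap F$ has the same properties, so it equals $C$. Thus $C$ is a clique realizing every type of $X$. A subclique has exactly the types in $X$, contradicting safety.

So $\neg\sigma P^d_{k,X}$ is provable for all large $d$. As there are only finitely many obstructions, (1) follows.

(2) For an obstruction $(k,X)$, the truth sets of the formulas $P^d_{k,X}$ in $W$ decrease, so they stabilize by $d=|W|$. If their limit $F$ were nonempty, the preceding argument would give a forbidden clique. Thus $P^d_{k,X}$ is false throughout $W$. Homomorphisms preserve its truth, so it is false throughout $M$. ∎

### The substitutions $\tau_{T,d}$

Let $T$ be good. Unfolding the definition gives a *strategy*: a set $I$ of prefixes, containing the empty prefix and closed under initial segments, and sets $S_b$ of types with prefix $b$, for $b\in I$, such that:

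- $S_{()}=T$, and $S_{b'}\subseteq S_b$ whenever $b'$ extends $b$;
- if $b\in I$ has length $k<n$ and $X\subseteq S_b$ consists of $k$-sound types, then $(b,B_k(X))\in I$;
- if $b\in I$ has length $n$, then $S_b$ covers $b$.

Conversely, any set that has a strategy is good.

For each $n$-prefix $b$ and parameter assignment $e$, choose a type $f(b,e)$ with prefix $b$ and parameter values $e$. If $b\in I$, choose it in $S_b$. Otherwise choose it in $T$ if possible, and arbitrarily if not.

For a variable $p\in\Sigma$, let $F_p$ be the Boolean combination of parameters and boxed formulas of $\Sigma$ that says: "the current prefix $b$ and parameter values $e$ satisfy $p\in f(b,e)$". Variables occur in $F_p$ only under modalities.

Write $\chi=\chi_{T,d}$. By Fact 1 there is a substitution $\tau=\tau_{T,d}$ such that
$$\vdash\ \tau p\ \leftrightarrow\ (\boxdot_0\chi\wedge p)\vee(\neg\boxdot_0\chi\wedge\tau F_p)\tag{4}$$
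for all variables $p\in\Sigma$. These formulas $\tau p$ use only the atoms of $\Sigma$ and modalities below $n$. Let $\tau$ fix all other variables.

**Proposition 7.** *Let $T$ be good.*

1. *$\chi_{T,d}\vdash\tau_{T,d}\,p\leftrightarrow p$ for every variable $p$.*
2. *$T(\tau_{T,d})\subseteq T$.*
3. *If $\sigma$ unifies $\chi_{T,d}$, then $\sigma$ is provably equivalent to $\sigma\tau_{T,d}$. Hence, if $T(\sigma)\subseteq T$, then $\sigma\le\tau_{T,d}$ for all large $d$.*

*Proof.* Part 1 follows from (4). Part 3 follows from part 1 and Lemma 6(1).

For part 2, let $G$ be the union of the sets $S_b$ with $b\in I$ of length $n$, and put
$$\theta=\tau\hat T\wedge(\neg[0]\chi\to\tau\hat G).$$
By Löb's rule, it suffices to show that $\theta$ holds at every $x\in\mathfrak M$ satisfying $[0]\theta$. Let $b=\operatorname{tp}^\tau(x)|n$, and let $e$ be the parameter values at $x$. If $\boxdot_0\chi$ fails at $x$, then (4) gives $\operatorname{tp}^\tau(x)=f(b,e)$.

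*Case 1: $x\models\boxdot_0\chi$.* The valuations of $\mathfrak M$ and $\mathfrak M^\tau$ agree on the generated submodel $\{x\}\cup R_0(x)$. Hence $\operatorname{tp}^\tau(x)=\operatorname{tp}(x)\in T$.

*Case 2: $x\models[0]\chi\wedge\neg\chi$.* It suffices to show that $T$ covers $b$. Let $k<n$ be largest with $R_k(x)\ne\varnothing$, or let $k=0$ if there is no such index. Case 1 applies to the successors of $x$, so
$$X:=\operatorname{tp}^\tau R_k(x)=\operatorname{tp}R_k(x)\subseteq T.$$
If $k=0$, then (1) gives $b=(B_0(X),B_1(\varnothing),\dots,B_{n-1}(\varnothing))$. This prefix belongs to $I$, so it is covered.

If $k\ge1$, then $b=\beta_k(X)$, and $R_k(x)$ is an $R_{k-1}$-clique. Its points satisfy both $P^d_{k,X}$ and $\chi$. So $(k,X)$ is not an obstruction, and $T$ covers $b$.

*Case 3: $x\models\neg[0]\chi$.* We show by induction on $k$ that the initial segment $b|k$ belongs to $I$. Assume this for some $k<n$, and let $X=\operatorname{tp}^\tau R_k(x)$. Its members are $k$-sound and have prefix $b|k$.

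For $k=0$, we have $X\subseteq T=S_{()}$, because $x\models[0]\theta$. For $k\ge1$, the points of $R_k(x)$ satisfy $\theta$ and, by (F3), also $\neg[0]\chi$. So $X\subseteq G$, and therefore $X\subseteq S_{b|k}$. In both cases,
$$b|(k+1)=(b|k,B_k(X))\in I.$$
Hence $b\in I$, and $\operatorname{tp}^\tau(x)=f(b,e)\in G\subseteq T$. ∎

**Proof of the first assertion of Theorem C.** Take $\Sigma=\mathrm{Sub}(\varphi)$. Use the sequences $(\tau_{T,d})_d$, where $T$ ranges over the good sets all of whose types contain $\varphi$. By Proposition 7(2), these substitutions unify $\varphi$, and hence so do their instances. If $\sigma$ unifies $\varphi$, then $T(\sigma)$ is one of these sets by Lemma 5, and Proposition 7(3) applies. ∎

**Example.** For $\varphi=[1]p$, let $T$ consist of the two types containing $[1]p$. This set is good, and $f$ can be chosen to make $p$ always true. The obstructions are the pairs $(1,X)$ in which $X$ includes the type without $p$. Put $Q_1=p$ and $Q_{d+1}=p\vee[0]Q_d$. Then $\boxdot_0\chi_{T,d}$ is equivalent to $[0]Q_d$, and (4) gives $p\mapsto(Q_{d+1}\to p)$. These are the unifiers found in [4].

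## 5. Deciding admissibility

**Proposition 8.** *Let $\Sigma=\mathrm{Sub}(\Gamma\cup\Delta)$ and $s=|\Sigma|$. The rule $\Gamma/\Delta$ is not admissible if and only if there is a good set $T$ such that:*

- *every type in $T$ contains $\Gamma$;*
- *each $\delta\in\Delta$ fails at some point of a finite $T$-safe $\Sigma$-Löbian model $W_\delta$.*

*The models can be required to have at most $(s+1)^s$ points.*

*Proof.* Suppose that $\sigma$ unifies $\Gamma$ and no member of $\Delta$. Take $T=T(\sigma)$. It is good by Lemma 5, and $\mathfrak M^\sigma$ is $T$-safe by Lemma 6. To obtain $W_\delta$, apply Lemma 3 at a point of $\mathfrak M^\sigma$ refuting $\delta$.

Conversely, choose $d\ge1$ with $d\ge|W_\delta|$ for all $\delta$, and let $\tau=\tau_{T,d}$. By Proposition 7(2), $\tau$ unifies $\Gamma$.

For $\delta\in\Delta$, Lemma 4 gives a GLP-model $M$ with a homomorphism onto $W_\delta$. So $\delta$ fails somewhere in $M$. By Lemma 6(2), $\chi_{T,d}$ holds throughout $M$. By Proposition 7(1), $M^\tau=M$. Thus $\tau\delta$ fails in a GLP-model and is not a theorem. ∎

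**Proof of Theorem A.** The criterion in Proposition 8 depends on $\Sigma$ and $n$, but not on $N\ge n$. This proves the last assertion.

For the upper bound, take the least possible $n$. Guess $T$, a strategy for $T$, and the models $W_\delta$. There are at most $2^s$ types and $(n+1)2^s$ prefixes, so this certificate has exponential size.

Every nonempty set $X$ of types has a nonempty subset $X'$ with $|X'|\le s+1$ and $B_k(X')=B_k(X)$. To find it, keep one counterexample for each $\psi\in\Sigma_k\setminus B_k(X)$, and one arbitrary member. The conditions on the strategy and on safety therefore need to be checked only for sets and cliques with at most $s+1$ elements. The whole certificate can be verified in time $2^{\mathrm{poly}(s+n)}$.

Hence inadmissibility is in NEXP. So is unifiability, which is the case $\Delta=\varnothing$.

For the lower bounds, a rule using only $[0]$ is admissible in $\mathrm{GLP}_N$ exactly when it is admissible in GL. So Jeřábek's hardness results for GL [9, 11] apply. ∎

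## 6. The basis

In this section there are no parameters. A rule is *derivable* if it can be obtained by weakening and cut from the axioms of $\mathrm{GLP}_N$ and the instances of $\varphi/\varphi$, modus ponens, necessitation, (L) and $(\mathrm E_k)$. Theorem B asserts that the derivable rules are exactly the admissible ones.

### Soundness

Weakening and cut preserve admissibility, so we only need to check the two schemes.

**The rule $(\mathrm E_k)$.** Suppose that its conclusion fails at $x\in\mathfrak M$. Then $x\models\lambda$, and there are $y_i\in R_k(x)$ satisfying $\boxdot_kq\wedge\neg p_i$. Apply Lemma 1 to $\{y_i:i<m\}$ in the $\sim_k$-class of $x$. The resulting point refutes the premise.

**The rule (L).** Suppose that none of its conclusions is provable. Apply Lemma 1 at level $0$ to
$$Y=\{y\in\mathfrak M:\boxdot_0q\in y\},$$
making all variables false. The resulting point $z_1$ satisfies
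$$\alpha=[0]q\wedge\bigwedge_{i<m}\neg[0]p_i.$$
If $N=1$, it refutes the premise.

Otherwise, let $Z$ consist of the points $x\sim_1z_1$ that satisfy $\boxdot_1\neg p$ for every variable $p$. This set contains $z_1$, is closed under $R_k$ for $k\ge1$, and satisfies $\alpha$ throughout.

On $Z$, every formula is equivalent to a formula without atoms: replace the outermost subformulas of the form $[0]\psi$ by their constant truth values, and the remaining variables by $\bot$. By Fact 3, $\Lambda$ holds throughout $Z$. So any point of $Z$ that refutes $q$ refutes the premise.

Suppose instead that $q$ holds throughout $Z$. Then $Z\subseteq Y\subseteq R_0(z_1)$, so every point of $Z$ is $1$-reflexive. We construct $z_k\in Z$, for each finite $k$ with $1\le k\le N$, such that every point of
$$Z_k=\{x\in Z:x\sim_kz_k\}$$
is $k$-reflexive.

Given $z_k$ with $k<N$, apply Lemma 1 at level $k$ to $Z_k$, making all variables false, and call the result $z_{k+1}$. It satisfies $[1]\neg p$ for all variables $p$. For $k=1$ this follows from the lemma, and for $k>1$ from $z_{k+1}\sim_kz_k$. So $z_{k+1}\in Z$. Also $Z_{k+1}\subseteq Z_k\subseteq R_k(z_{k+1})$, so every point of $Z_{k+1}$ is $(k+1)$-reflexive.

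When $k$ exceeds all modal indices in $\rho$, the point $z_k$ satisfies $\rho$ and refutes the premise.

### Completeness

Suppose that $\Gamma/\Delta$ is not derivable. Using cut, extend $(\Gamma,\Delta)$ to a partition $(\Theta,\Theta')$ of all formulas such that no derivable rule has its premises in $\Theta$ and its conclusions in $\Theta'$.

Then $\Theta$ contains $\mathrm{GLP}_N$ and is closed under modus ponens and necessitation. So $M=\{x\in\mathfrak M:\Theta\subseteq x\}$ is a GLP-model, and $\Theta$ is the set of formulas true throughout $M$. Consequently:

$(*)$ If each conclusion of an instance of (L) or $(\mathrm E_k)$ fails somewhere in $M$, then its premise fails somewhere in $M$.

Let $\Sigma=\mathrm{Sub}(\Gamma\cup\Delta)$ and $T=\operatorname{tp}(M)$. Every type in $T$ contains $\Gamma$. We verify the other conditions of Proposition 8.

**Safe countermodels.** For $\delta\in\Delta$, apply Lemma 3 at a point of $M$ refuting $\delta$. Let $X$ be the set of types of an $R_{k-1}$-clique in the resulting finite model, where $1\le k<n$. These types are all realized in $R_k(z)$ for some $z\in M$.

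In $(\mathrm E_k)$, let $\lambda$ describe $\operatorname{tp}(z)|k$, let $q=\bigwedge B_k(X)$, and let the $p_i$ be the formulas $\boxdot_k\psi$ for $\psi\in\Sigma_k\setminus B_k(X)$. The conclusion fails at $z$. By $(*)$, the premise fails at some point of $M$, and the $n$-prefix of that point is $\beta_k(X)$. So $(k,X)$ is not an obstruction, and the finite model is $T$-safe.

**Goodness of $T$.** Let $X_0\subseteq T$. We must find a subset of $T$ that is good for the $1$-prefix $(B_0(X_0))$. Use the following instance of (L):

- $q=\bigwedge B_0(X_0)$;
- the $p_i$ are the formulas $\boxdot_0\psi$ for $\psi\in\Sigma_0\setminus B_0(X_0)$;
- $\rho$ is the conjunction of all $[k]\psi\to\psi$ with $1\le k<n$ and $\psi\in\Sigma_k$;
- $\Lambda$ is the conjunction of all $\boxdot_1\mathrm{Lin}_k(\boxdot_k\psi,\bigwedge c)$ with $1\le k<n$, $\psi\in\Sigma_k$ and $c\subseteq\Sigma_k$.

Each conclusion fails at a point whose type is in $X_0$. By $(*)$, there is $y\in M$ satisfying $\Lambda\wedge(q\to\rho)$ with $\operatorname{tp}(y)_0=B_0(X_0)$.

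Call a point *$k$-terminal* if its type is either $n$-sound or not $k$-sound. Since $y\models q\to\rho$, the point $y$ is $1$-terminal. Put $C_k(u)=\{u\}\cup R_k(u)$ for $k<n$, and $C_n(u)=\{u\}$. The following claim, for $k=1$ and $u=y$, finishes the proof.

**Claim.** *If $1\le k\le n$ and $u\in C_1(y)$ is $k$-terminal, then $\operatorname{tp}C_k(u)$ is $(\operatorname{tp}(u)|k)$-good.*

We use downward induction on $k$. The case $k=n$ holds because there are no parameters.

Let $k<n$, and let $Y\subseteq C_k(u)$ be a set of points with $k$-sound types. Put $c=B_k(\operatorname{tp}Y)$ and $\gamma=\bigwedge c$. It suffices to find a $(k+1)$-terminal point $v\in C_k(u)$ with $\operatorname{tp}(v)_k=c$. Indeed, such a $v$ has the same $k$-prefix as $u$, and $C_{k+1}(v)\subseteq C_k(u)$, so the induction hypothesis applies.

*Suppose that $\gamma$ holds throughout $C_k(u)$.* Take $v=u$, which is $(k+1)$-terminal. Clearly $c\subseteq\operatorname{tp}(u)_k$. Conversely, let $\psi\in\operatorname{tp}(u)_k$. Then $\boxdot_k\psi$ holds on $R_k(u)$. If $u\in Y$, then the type of $u$ is $k$-sound, hence $n$-sound, so $\boxdot_k\psi$ also holds at $u$. Thus $\psi\in c$.

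*Suppose that $\gamma$ fails somewhere in $C_k(u)$.* By Löb's axiom, some $v\in C_k(u)$ satisfies $\neg\gamma\wedge[k]\gamma$. Then $c\subseteq\operatorname{tp}(v)_k$, and the type of $v$ is not $(k+1)$-sound. So $v$ is $(k+1)$-terminal.

Let $\psi\in\operatorname{tp}(v)_k$ and $x\in Y$. Since $x\models\boxdot_k\gamma$, we have $x\ne u$, so $x\in R_k(u)$. If $v=u$, then $x\models\boxdot_k\psi$. Otherwise $v\in R_k(u)$, and $u$ satisfies
$$[k]([k]\boxdot_k\psi\to\gamma)\ \vee\ [k](\boxdot_k\gamma\to\boxdot_k\psi),$$
because $y\models\Lambda$. The point $v$ refutes the first disjunct, so again $x\models\boxdot_k\psi$. Therefore $\psi\in c$.

This proves the claim and Theorem B. ∎

## 7. Exact and projective formulas

**Proof of Theorem D.** Let $\Sigma=\mathrm{Sub}(\varphi)$.

*(1) ⇒ (2).* Let $\sigma$ witness exactness, and put $T=T(\sigma)$. This set is good, and all its types contain $\varphi$. By Lemma 6, $\vdash\sigma\chi_{T,d}$ for some $d$. Exactness gives $\varphi\vdash\chi_{T,d}$. By Proposition 7, $\tau_{T,d}$ witnesses projectivity.

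*(2) ⇒ (1) and (3).* If $\sigma$ witnesses projectivity, then $\varphi\vdash\sigma\psi\leftrightarrow\psi$ for all $\psi$ in the atoms of $\varphi$. Together with $\vdash\sigma\varphi$, this gives exactness. It also gives
$$\vdash[0]\varphi\to([k]\sigma\psi\leftrightarrow[k]\psi).$$
At a point of $\mathfrak M$ satisfying $[0]\varphi$, let $v(p)$ be the truth value of $\sigma p$. There $\varphi^v$ has the same truth value as the theorem $\sigma\varphi$. This proves (3).

*(3) ⇒ (2).* Order the assignments $v$. Let $A_p$ be the Boolean combination of the formulas $\varphi^v$ that says: "some $\varphi^v$ holds, and the first such $v$ makes $p$ true". By Fact 1, there is $\tau$ with
$$\vdash\tau p\leftrightarrow(\boxdot_0\varphi\wedge p)\vee(\neg\boxdot_0\varphi\wedge\tau A_p).$$
Clearly $\varphi\vdash\tau p\leftrightarrow p$, and $\tau\varphi$ holds at every point of $\mathfrak M$ satisfying $\boxdot_0\varphi$.

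At any other point satisfying $[0]\tau\varphi$, some $\tau(\varphi^v)$ holds by (3). The formulas $\tau p$ take the values given by the first such $v$, so $\tau\varphi$ holds there too. Thus $\vdash[0]\tau\varphi\to\tau\varphi$, and Löb's rule gives $\vdash\tau\varphi$.

*(3) ⇔ (4).* Changing the variables at a point without predecessors does not affect boxed formulas. So the conclusion of (4) says that $\bigvee_v\varphi^v$ holds at $r$, and this depends only on the type of $r$.

Assume (3), and apply Lemma 4 to $W$. Any preimage of $r$ satisfies $[0]\varphi$, and hence $\bigvee_v\varphi^v$. This proves (4). Conversely, if (3) fails at $x\in\mathfrak M$, then Lemma 3 applied at $x$ gives a counterexample to (4). ∎

## 8. The unification type of a formula

For good $T$, put $U(T)=\{\sigma:T(\sigma)\subseteq T\}$. This set is downward closed under $\le$. By Proposition 7, it is also directed.

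**Lemma 9.** *$U(T)$ has a greatest element if and only if the rule $\hat T/\chi_{T,1}$ is admissible. In that case $\tau_{T,1}$ is a greatest element.*

*Proof.* If the rule is admissible, then $\tau_{T,1}$ is greatest by Proposition 7.

Suppose that it is not admissible. A greatest element of $U(T)$ would unify some $\chi_{T,d}$, and then so would every member of $U(T)$. It therefore suffices to find, for each $d$, a member of $U(T)$ that does not unify $\chi_{T,d}$.

For some $\sigma\in U(T)$ and some obstruction $(k,X)$, the formula $P^1_{k,X}$ is satisfiable in $\mathfrak M^\sigma$. Apply Lemma 3 with $\Sigma$ enlarged by the subformulas of $P^1_{k,X}$. We obtain a finite $T$-safe $\Sigma$-Löbian model $W$ and a point $z$ such that $R_m(z)$ realizes every type in $X$, where $m=k-1$.

Let $L=d|X|+1$. Choose points $x_1,\dots,x_L\in R_m(z)$, with repetitions allowed, whose types run cyclically through $X$. Form $W'$ by adding to $W$ the disjoint blocks
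$$K_i=\{(i,*)\}\cup(\{i\}\times R_k(x_i)),\qquad 1\le i\le L.$$
Let $\pi:W'\to W$ fix $W$, send $(i,*)$ to $x_i$, and send $(i,u)$ to $u$. Pull back along $\pi$ the valuation and the relations $R_j$ with $j<m$. For $j\ge m$, old points keep their successors. For $a\in K_i$, put
$$R'_m(a)=R_m(x_1)\cup\bigcup_{l<i}K_l\cup(\{i\}\times R_k(x_i)),\qquad R'_j(a)=\{i\}\times R_j(\pi a)\quad(j>m).$$

*$W'$ is a model.* Transitivity is immediate. All new points and their $R'_m$-successors project into $R_m(z)$, and all points of one block have the same $R'_m$-successors. These two facts, with the frame conditions in $W$, give (F2) and (F3).

*The map $\pi$ preserves types, and $W'$ is $\Sigma$-Löbian.* Use induction on formulas. We have $\pi(R'_j(a))=R_j(\pi a)$, except possibly when $j=m$ and $a$ is new. In that case $\pi a$ has the common $k$-prefix $b$ of $X$. A formula $\psi\in b_m$ holds on $R_m(x_1)$ and on every $R_k(x_i)$. It also holds at every $x_i$, by $k$-soundness. If $\psi\in\Sigma_m\setminus b_m$, there is a witness for $[m]\psi$ in $R_m(x_1)$.

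*$W'$ is $T$-safe.* The map $\pi$ preserves all relations other than $R_m$. An $R'_m$-clique lies in $W$ or in some $\{i\}\times R_k(x_i)$, so it too projects onto a clique.

Now make a fresh variable $a_i$ true exactly at $(i,*)$. This point is $R'_m$-irreflexive, so $W'$ remains Löbian when the subformulas of all $\langle m\rangle a_i$ are added to $\Sigma$. Apply Lemma 4 with this enlarged set, obtaining a GLP-model $M$.

The formulas $a_i$ and $\langle m\rangle a_i$ are preserved, so $M$ contains an $R_m$-chain lying over $(L,*),\dots,(1,*)$. Its first point satisfies $P^d_{k,X}$.

Let $d'\ge|W'|$ and $\tau=\tau_{T,d'}$. By Lemma 6(2) and Proposition 7(1), $M^\tau=M$. So $\tau\in U(T)$ does not unify $\chi_{T,d}$. ∎

**End of the proof of Theorem C.** The unifiers of $\varphi$ form a finite union of sets $U(T)$ with $T$ good. An inclusion $U(T)\subseteq U(T')$ says that $\hat T/\hat T'$ is admissible, so it is decidable by Theorem A. We can therefore compute a decomposition
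$$U(T_1)\cup\dots\cup U(T_r)$$
with no inclusions between its terms.

If every term has a greatest element, then the substitutions $\tau_{T_i,1}$ form a minimal complete set.

Suppose that $U(T_i)$ has no greatest element. By directedness and downward closure, it contains some $\sigma$ that lies in no other term. Every unifier above $\sigma$ then belongs to $U(T_i)$. A maximal one would be greatest in $U(T_i)$, by directedness. So no maximal unifier lies above $\sigma$, and there is no complete set of maximal unifiers.

By Lemma 9 and Theorem A, we can decide which case holds. ∎
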